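\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=1.2in,right=1.2in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\T{\mathsf{T}}
\def\e{\boldsymbol{e}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\calA{\mathcal{A}}
\def\sgn{\operatorname{sgn}}

\begin{document}
\title[]{Envy-free division of multi-layered cakes by a weighted Sperner count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Igarashi and Meunier proved that, when $q$ is a prime power, a cake with at most $q$ layers can be divided without envy among $q$ groups of almost equal size, with contiguous and non-overlapping shares, and without consulting one of the agents. Their proof rests on Volovikov's theorem from equivariant topology and on the connectivity of chessboard complexes. We give a short elementary proof of the full statement that uses neither. We name the shares by the elements of the field $\F_q$ and count fully labeled simplices, as in Sperner's lemma, with explicit weights in $\F_q$. A single telescoping sum shows both that the boundary terms cancel and that the count is nonzero.
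\end{abstract}

\maketitle

\section{Introduction}
Suppose that the $n$ members of a laboratory are to be split into $q$ teams, which will share $m$ instruments for a day. A team cannot operate two instruments at once, and it wants a single uninterrupted slot on each of them. Can the teams and the timetable be chosen so that nobody would rather follow the schedule of another team?

This is the multi-layered cake-cutting problem of Hosseini, Igarashi, and Searns~\cite{HIS}, in the group version studied by Igarashi and Meunier~\cite{IM}. The main theorem of~\cite{IM} gives a positive answer when $q$ is a prime power and $m\le q\le n$, assuming only that the preferences are closed. The teams can be taken of almost equal size, all instruments can change hands at the same $q-1$ moments, and one \emph{birthday agent} may pick her team after the timetable has been fixed.

The proof in~\cite{IM} encodes divisions by the points of a chessboard complex and then invokes two substantial results: the high connectivity of that complex~\cite{BLVZ}, and Volovikov's Borsuk--Ulam-type theorem~\cite{Vol}, whose standard proof goes through equivariant cohomology. The encoding involves choices, and its equivariance and continuity each require an argument.

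We prove the same theorem by direct counting. The idea is to give the weight
\[
\frac{1}{(a_2-a_1)(a_3-a_2)\cdots(a_q-a_{q-1})}\in\F_q
\]
to a cut whose intervals are named $a_1,\ldots,a_q\in\F_q$ from left to right. The weights add up to zero over the $q$ positions that an empty interval can occupy, and this cancellation takes the place of the boundary condition in Sperner's lemma. Divisions are encoded by step functions, for which equivariance and continuity are immediate. No algebraic topology is needed. Besides finite fields, determinants, compactness, and the basic properties of barycentric subdivision, we use only Birkhoff's theorem on doubly stochastic matrices.

\smallskip
\noindent
{\bf Related work}
For one layer and agents who never choose an empty piece, envy-free contiguous divisions go back to Stromquist~\cite{Str} and Woodall~\cite{Woo}, and Su~\cite{Su} derived them from Sperner's lemma. Without the assumption on empty pieces, existence was proved by Segal-Halevi~\cite{SH} for three agents, by Meunier and Zerbib~\cite{MZ} for four agents or a prime number of agents, and by Avvakumov and Karasev~\cite{AK}, with a mapping degree argument, for every prime power. The route through Volovikov's theorem is due to Joji\'c, Panina, and \v{Z}ivaljevi\'c~\cite{JPZ,PZ}. We know of no earlier proof of the multi-layered theorem that avoids it.

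The work closest to ours in method is that of Meunier and Zerbib~\cite{MZ}. They too sum determinants over a triangulated simplex, and they too compare the given labeling with the labeling by the first nonempty interval. Their count is unweighted, and they point out that it succeeds only when the number of agents is a prime or $4$. Counting proofs of other Borsuk--Ulam-type statements for primes can be found in~\cite{FHSZ}, and a counting argument for prime powers, on products of simplices, appears in recent work on Tverberg partitions~\cite{Tv}.

The weights are classical as rational functions. The two identities in Lemma~\ref{lem:weights} are special cases of an identity of Greene~\cite{Gre} (see also~\cite{BF}), and they are known in physics as relations among Parke--Taylor factors~\cite{PT}. Our contribution is to evaluate these functions in $\F_q$ and use them as the coefficients of a Sperner count. The comparison of two labelings in Lemma~\ref{lem:sperner} is the usual prism argument of homology theory, written out with determinants.

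Two further ingredients are borrowed. The rule that shifts the names of the intervals from layer to layer is that of~\cite{IM}. The passage from one labeling to many agents is the averaging argument of Gale~\cite{Gale}, in the form used in~\cite{AK,PZ}; it was applied to birthday agents by Asada et al.~\cite{Asada} and to groups in~\cite{IM}.

\section{Model}\label{sec:model}
We work in the model of~\cite{IM}. The cake consists of $m$ \emph{layers}, each a copy of $[0,1]$. A \emph{layered piece} specifies a finite union of closed intervals in every layer. A \emph{multi-division} is a $q$-tuple $\calA=(\calA_j)_j$ of layered pieces, called \emph{bundles}, which in every layer cover $[0,1]$ and have disjoint interiors. It is
\begin{itemize}
\item \emph{contiguous} if every bundle has a single, possibly empty, interval in every layer;
\item \emph{feasible} if the parts of a bundle in two distinct layers have only finitely many points of $[0,1]$ in common.
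\end{itemize}
It \emph{uses $q-1$ long knives} if all layers are cut at the same $q-1$ points, which need not be distinct.

Agent $i\in[n]$ has a \emph{choice function} $c_i$. For every multi-division $\calA$, it returns a nonempty set $c_i(\calA)$ of \emph{preferred} bundles of $\calA$, and this set does not depend on the order in which the bundles are listed. Let $\mu$ be the Lebesgue measure. A sequence $(\calA^{(t)})$ \emph{converges} to $\calA$ if $\mu(\calA_j^{(t)}\triangle\calA_j)\to0$ in every layer and for every $j$. The preferences of agent $i$ are \emph{closed} if, for every such sequence and every $j$,
\[
\calA_j^{(t)}\in c_i(\calA^{(t)})\quad\text{for all }t\qquad\Longrightarrow\qquad\calA_j\in c_i(\calA)\,.
\]
Taking constant sequences shows that closed preferences ignore null sets, so it does not matter whether an interval of length zero is viewed as a point or as the empty set.

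\section{Envy-free division using $q-1$ long knives}\label{sec:long}
The following is Theorem~1 of~\cite{IM}. Agent $n$ is the birthday agent, and $j^*$ is the bundle she picks.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power with $m\le q\le n$, and consider a cake with $m$ layers and $n$ agents with closed preferences. There is a feasible and contiguous multi-division $\calA=(\calA_1,\ldots,\calA_q)$, using $q-1$ long knives, such that for every $j^*\in[q]$ some assignment $\pi\colon[n]\to[q]$ satisfies
\begin{itemize}
\item $\pi(n)=j^*$,
\item $\calA_{\pi(i)}\in c_i(\calA)$ for every $i\in[n-1]$, and
\item $|\pi^{-1}(j)|\in\{\lfloor n/q\rfloor,\lceil n/q\rceil\}$ for every $j\in[q]$.
\end{itemize}
\end{theorem}

From now on, $\F$ is the field with $q$ elements, and the bundles are indexed by $\F$ instead of $[q]$. We first introduce the weights and the encoding. We then prove a Sperner-type lemma, which is the heart of the matter, and deduce the theorem from it.

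\subsection{Weights from a finite field}
A \emph{word} is a nonempty sequence of distinct elements of $\F$, and an \emph{ordering} is a word of length $q$. The \emph{weight} of a word is
\[
w(a_1,\ldots,a_r)=\prod_{k=1}^{r-1}\frac1{a_{k+1}-a_k}\in\F\,.
\]

\begin{lemma}\label{lem:weights}
The weights have the following properties.
\begin{itemize}
\item[(a)] If $b\in\F$ does not occur in a word of length $r$, then the weights of the $r+1$ words obtained by inserting $b$ into it sum to zero.
\item[(b)] The weights of the orderings that start with $0$ have a nonzero sum.
\end{itemize}
\end{lemma}

\begin{proof}
Inserting $b$ into $(a_1,\ldots,a_r)$ right after $a_k$, with $k<r$, multiplies the weight by
\[
\frac{a_{k+1}-a_k}{(b-a_k)(a_{k+1}-b)}=\frac1{b-a_k}-\frac1{b-a_{k+1}}\,,
\]
and inserting it after $a_r$ multiplies the weight by $1/(b-a_r)$. These $r$ factors sum to $1/(b-a_1)$. Inserting $b$ in front gives the factor $1/(a_1-b)$, which proves (a).

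Every ordering that starts with $0$ is obtained exactly once from the word $(0)$ by inserting the nonzero elements in a fixed succession, never in front. By the computation above, inserting $b$ in all allowed ways multiplies the total weight by $1/b$. The sum in (b) is thus $\prod_{b\ne0}1/b\neq0$.
\end{proof}

\subsection{Encoding divisions via step functions}
Let $X$ be the set of maps $u\colon[0,1)\to\F$ such that every fiber $u^{-1}(a)$ is a possibly empty interval of the form $[s,t)$. It is a metric space for $d(u,v)=\mu(\{t: u(t)\neq v(t)\})$. For $g\in\F$, the shift $u\mapsto u+g$ is an isometry of $X$. Every $u\in X$ has exactly one shift that vanishes at $0$.

Let $\Delta=\{\x\in\R_{\ge0}^{\F}:\sum_ax_a=1\}$. For an ordering $\rho=(\rho_1,\ldots,\rho_q)$ and $\x\in\Delta$, let $u_{\rho,\x}\in X$ take the values $\rho_1,\ldots,\rho_q$ on consecutive intervals of lengths $x_{\rho_1},\ldots,x_{\rho_q}$. Every element of $X$ is of this form. Replacing $\x$ by $\y$ moves each cut by at most $\|\x-\y\|_1$, so
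\begin{equation}\label{eq:lip}
d(u_{\rho,\x},u_{\rho,\y})\le q\,\|\x-\y\|_1\,.
\end{equation}
Hence $X$ is compact, being a finite union of continuous images of $\Delta$.

Since $m\le q$, we can fix distinct elements $h_1,\ldots,h_m$ of $\F$. For $u\in X$ and $a\in\F$, let $\calA_a(u)$ be the layered piece whose part in layer $\ell$ is the closure of $u^{-1}(a+h_\ell)$.

\begin{lemma}\label{lem:encode}
The tuple $\calA(u)=(\calA_a(u))_{a\in\F}$ is a feasible and contiguous multi-division that uses $q-1$ long knives. It depends continuously on $u$, and $\calA_{a+g}(u+g)=\calA_a(u)$ for all $a,g\in\F$.
\end{lemma}

\begin{proof}
In each layer, the $q$ bundles receive the $q$ fibers of $u$, one each. In distinct layers, a bundle receives the fibers of distinct elements, whose closures share at most one point. In each layer, $\calA_a(u)\triangle\calA_a(v)$ has measure at most $d(u,v)$. Finally, $(u+g)^{-1}(a+g+h_\ell)=u^{-1}(a+h_\ell)$.
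\end{proof}

\subsection{A Sperner-type lemma}
A \emph{labeling} is a map $\lambda\colon X\to\F$ with $\lambda(u+g)=\lambda(u)+g$ for all $u\in X$ and $g\in\F$. No continuity is required. One example is $\kappa(u)=u(0)$, the name of the first nonempty interval.

\begin{lemma}\label{lem:sperner}
For every labeling $\lambda$ and every $\delta>0$, there are $q$ points of $X$, pairwise at distance at most $\delta$, whose labels are all distinct.
\end{lemma}

\begin{proof}
Let $\T$ be obtained from $\Delta$ by one or more barycentric subdivisions, so that its simplices have $\ell_1$-diameter at most $\delta/q$. Call its $(q-1)$-dimensional simplices \emph{cells}. We list the vertices of a cell as $\sigma=(\x^1,\ldots,\x^q)$, where $\x^k$ is the barycenter of a $(k-1)$-dimensional simplex of the previous subdivision. Fix an order on the coordinates of $\R^{\F}$, let $\e_a$ be the unit vectors, and define the following elements of $\{0,\pm1\}\subseteq\F$:
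\[
\sgn(\sigma)=\text{the sign of }\det(\x^1,\ldots,\x^q)\,,\qquad D(a_1,\ldots,a_q)=\det(\e_{a_1},\ldots,\e_{a_q})\,.
\]
Note that $D(a_1,\ldots,a_q)\neq0$ exactly when the $a_k$ are distinct.

An element $g\in\F$ acts on $\Delta$ by $(g\cdot\x)_{a+g}=x_a$, preserving $\T$ and the way vertices are listed. This permutation of the coordinates has sign $1$ in $\F$: if $q$ is odd it has odd order, and if $q$ is even then $-1=1$. Thus $D$ is unchanged when $g$ is added to all its arguments, and
\begin{equation}\label{eq:shift}
\sgn(g\cdot\sigma)=\sgn(\sigma)\,,\qquad w(\rho+g)=w(\rho)\,,\qquad u_{\rho+g,\,g\cdot\x}=u_{\rho,\x}+g\,.
\end{equation}

Call $\varphi\colon X^q\to\F$ \emph{invariant} if it is unchanged when the same $g$ is added to all its arguments. For such a function, set
\[
S(\varphi)=\sum_{\rho\,:\,\rho_1=0}\ \ \sum_{\sigma=(\x^1,\ldots,\x^q)}w(\rho)\,\sgn(\sigma)\,\varphi(u_{\rho,\x^1},\ldots,u_{\rho,\x^q})\,,
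\]
where $\rho$ ranges over orderings and $\sigma$ over cells. The function $D_\lambda(u_1,\ldots,u_q)=D(\lambda(u_1),\ldots,\lambda(u_q))$ is invariant. We show that $S(D_\lambda)\neq0$. One term of this sum is then nonzero, and by~\eqref{eq:lip} its points $u_{\rho,\x^1},\ldots,u_{\rho,\x^q}$ are as required.

\smallskip
\noindent\emph{Step 1: if $\varphi$ is invariant and does not depend on its $k$-th argument, then $S(\varphi)=0$.}
Consider the facet of a cell $\sigma$ opposite to $\x^k$. If it is not in the boundary of $\Delta$, it is shared with exactly one other cell. The two cells differ only in their $k$-th vertex and lie on opposite sides of the facet. They have opposite signs, so their terms cancel for every $\rho$.

For each remaining cell $\sigma$, this facet lies in $\{x_a=0\}$ for a unique $a=a(\sigma)$. Let $\F$ act on the pairs formed by an arbitrary ordering and a remaining cell, by $(\rho,\sigma)\mapsto(\rho+g,g\cdot\sigma)$. By~\eqref{eq:shift}, the summand is constant on each orbit. Each orbit has exactly one pair with $\rho_1=0$, and exactly one pair with $a(\sigma)=0$. We may therefore sum instead over all orderings $\rho$ and over the remaining cells with $a(\sigma)=0$.

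Fix such a cell. For $j\ne k$ we have $x^j_0=0$, so $u_{\rho,\x^j}$ does not change when the letter $0$ is moved within $\rho$. The value of $\varphi$ thus depends only on the word obtained by deleting $0$ from $\rho$. For each such word, the weights $w(\rho)$ sum to zero by Lemma~\ref{lem:weights}(a).

\smallskip
\noindent\emph{Step 2: $S(D_\lambda)=S(D_\kappa)$.}
For all $b_0,\ldots,b_q\in\F$, we have
\begin{equation}\label{eq:cocycle}
\sum_{j=0}^q(-1)^jD(b_0,\ldots,b_{j-1},b_{j+1},\ldots,b_q)=0\,.
\end{equation}
Indeed, put a row of ones on top of the matrix with columns $\e_{b_0},\ldots,\e_{b_q}$. This row is the sum of the others, so the determinant vanishes, and~\eqref{eq:cocycle} is its expansion along that row.

For $0\le k\le q$, consider the invariant function
\[
\varphi_k(u_1,\ldots,u_q)=D\big(\lambda(u_1),\ldots,\lambda(u_k),\kappa(u_{k+1}),\ldots,\kappa(u_q)\big)\,.
\]
For $k\ge1$, apply~\eqref{eq:cocycle} to the $q+1$ elements $\lambda(u_1),\ldots,\lambda(u_k),\kappa(u_k),\ldots,\kappa(u_q)$. The two terms that omit $\lambda(u_k)$ or $\kappa(u_k)$ contribute $\pm(\varphi_k-\varphi_{k-1})$. Every other term is an invariant function in which some $u_j$ does not appear. Since $S$ is linear, Step~1 gives $S(\varphi_k)=S(\varphi_{k-1})$. Finally, $\varphi_0=D_\kappa$ and $\varphi_q=D_\lambda$.

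\smallskip
\noindent\emph{Step 3: $S(D_\kappa)\neq0$.}
Fix $\rho$, and give $\x\in\Delta$ the label $\kappa(u_{\rho,\x})$. Let $\Delta_k$ be the face $\{x_{\rho_1}=\cdots=x_{\rho_{k-1}}=0\}$ of $\Delta$, so that $\Delta_1=\Delta$ and $\Delta_{q+1}=\varnothing$. The points labeled $\rho_k$ are those of $\Delta_k\setminus\Delta_{k+1}$.

By downward induction on $k$, there is exactly one simplex $\tau_k$ of $\T$ whose vertices carry the labels $\rho_k,\ldots,\rho_q$, once each. For $k=q$, it is the vertex $\Delta_q$. For $k<q$, such a simplex consists of $\tau_{k+1}$ and one more vertex in $\Delta_k\setminus\Delta_{k+1}$. There is exactly one, because $\tau_{k+1}$ is a full-dimensional simplex of $\Delta_{k+1}$, which is a facet of the triangulated simplex $\Delta_k$.

So $\tau_1$ is the only cell with distinct labels. Consider the matrix of its vertices and the matrix of the unit vectors of their labels. In both, arrange the rows in the order $\rho$, and the columns so that their labels are in the order $\rho$. The first matrix becomes triangular with a positive diagonal, and the second becomes the identity. The two determinants thus have the same sign, and the term of $(\rho,\tau_1)$ in $S(D_\kappa)$ is $w(\rho)$. Hence $S(D_\kappa)=\sum_{\rho:\rho_1=0}w(\rho)$, which is nonzero by Lemma~\ref{lem:weights}(b).
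\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use Birkhoff's theorem~\cite{Bir}: \emph{a nonnegative square matrix in which every row and every column sums to $1$ is a convex combination of permutation matrices.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find a fractional assignment of the agents in $[n-1]$ that loads all bundles equally, and then we round it.

For $i\in[n-1]$ and $a\in\F$, let $C_{ia}=\{u\in X:\calA_a(u)\in c_i(\calA(u))\}$. For fixed $i$, these sets cover $X$. By Lemma~\ref{lem:encode}, they are closed and satisfy $C_{i,a+g}=C_{ia}+g$; in particular, none is empty. For $\varepsilon>0$, define
\[
f^\varepsilon_{ia}(u)=\frac{\max\{0,\varepsilon-d(u,C_{ia})\}}{\sum_{b\in\F}\max\{0,\varepsilon-d(u,C_{ib})\}}\qquad\text{and}\qquad L^\varepsilon_a(u)=\sum_{i=1}^{n-1}f^\varepsilon_{ia}(u)\,.
\]
The denominator is at least $\varepsilon$, so these functions are continuous. Moreover, $\sum_aL^\varepsilon_a(u)=n-1$ and $L^\varepsilon_{a+g}(u+g)=L^\varepsilon_a(u)$.

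For each $u$ with $u(0)=0$, let $\lambda(u)$ be an element $a$ that maximizes $L^\varepsilon_a(u)$, and extend $\lambda$ to a labeling by shifts. Then $\lambda(u)$ is a maximizer for every $u\in X$. Apply Lemma~\ref{lem:sperner} with $\delta\to0$. By compactness, along a subsequence the $q$ points it provides converge to a common point $u^\varepsilon$. By continuity, every $a\in\F$ is a maximizer at $u^\varepsilon$. Hence $L^\varepsilon_a(u^\varepsilon)=(n-1)/q$ for all $a$.

Now let $\varepsilon\to0$ along a sequence for which $u^\varepsilon$ converges to some $u^*$ and each $f^\varepsilon_{ia}(u^\varepsilon)$ converges to some $y_{ia}\ge0$. Then
\[
\sum_{a\in\F}y_{ia}=1\quad\text{for all }i\,,\qquad\sum_{i=1}^{n-1}y_{ia}=\frac{n-1}q\quad\text{for all }a\,.
\]
If $y_{ia}>0$, then eventually $d(u^\varepsilon,C_{ia})<\varepsilon$, and so $u^*\in C_{ia}$: agent $i$ prefers bundle $a$ in $\calA(u^*)$. We show that $\calA(u^*)$, which is feasible and contiguous and uses $q-1$ long knives, is the desired multi-division.

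Write $n-1=sq+r$ with $0\le r<q$. Give each bundle $s$ \emph{ordinary} seats and one \emph{spare} seat, and add $q-r-1$ dummy agents. There are now $q(s+1)$ seats and as many agents. Form a matrix with a row for each agent and a column for each seat, as follows.
\begin{itemize}
\item Agent $i\in[n-1]$ has the entry $qy_{ia}/(n-1)$ at each ordinary seat of bundle $a$, and the entry $ry_{ia}/(n-1)$ at its spare seat.
\item The birthday agent and the dummies have the entry $1/q$ at each spare seat, and $0$ elsewhere.
\end{itemize}
Every row sums to $1$. So does the column of an ordinary seat, and the column of a spare seat sums to $r/q+(q-r)/q=1$.

Let $j^*\in\F$. The birthday agent has a positive entry at the spare seat of bundle $j^*$. By Birkhoff's theorem, some bijection from agents to seats gives her this seat and uses only positive entries. Let $\pi(i)$ be the bundle at which agent $i\in[n]$ is seated. Then $\pi(n)=j^*$, and every $i\in[n-1]$ has $y_{i,\pi(i)}>0$ and thus prefers her bundle. The dummies occupy only spare seats, so each bundle receives $s$ or $s+1$ agents of $[n]$. Since these $q$ numbers sum to $n$, each is $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$.
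\end{proof}

\section{Concluding remarks}

\paragraph{Role of the prime power.}
The hypothesis on $q$ serves only to provide the field $\F$. Some hypothesis is necessary, since the theorem fails for every $q$ that is not a prime power, already with one layer~\cite{AK}. The need for nonconstant weights can be seen in Lemma~\ref{lem:weights}. The constant weight $1$ also cancels, modulo $q$, over the $q$ positions of an empty interval. However, the sum in part (b) is then $(q-1)!$, which vanishes modulo $q$ unless $q$ is a prime or $4$. This is the obstacle met in~\cite{MZ}.

\paragraph{Relation to the topological proof.}
The space $X$ is the complex of injective words on $q$ letters, studied by Farmer~\cite{Far}. In homological terms, the weights define a cycle with coefficients in $\F$ on the quotient of $X$ by the shifts, and $S$ is evaluation on this cycle. Volovikov's theorem applies to every sufficiently connected space, and we do not reprove it in that generality. The division problem involves only one space, and for that space the required cycle can be written down.

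\paragraph{Computation.}
For a given triangulation, Lemma~\ref{lem:sperner} follows from a finite identity with explicit coefficients, but the proof does not give an efficient way to find the $q$ points. It would be interesting to know whether it can be turned into a membership proof for the class PPA-$p$, where $p$ is the characteristic of $\F$; see~\cite{FHSZ} and the discussion at the end of~\cite{IM}.

\end{document}
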